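\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constants}[thm]{Constants}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[UR sets inside PI sets]{Uniformly rectifiable sets lie in sets with a Poincar\'e inequality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

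\begin{document}

\begin{abstract}
Hyde, Villa and Violo recently proved that every bounded uniformly $d$-rectifiable set in $\R^n$ can be enlarged to an Ahlfors $d$-regular subset of $\R^{n+1}$ on which a $(1,1)$-Poincar\'e inequality holds. We give a short proof. It uses uniform rectifiability only through big pieces of bi-Lipschitz images, and needs no corona decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Heinonen and Koskela \cite{HK} and Cheeger \cite{Ch}, first-order calculus on metric measure spaces has rested largely on two assumptions: a doubling measure and a Poincar\'e inequality. The second is phrased in terms of \textit{upper gradients}. A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a rectifiable curve with endpoints $x$ and $y$.

\begin{defn}
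Let $p\ge1$. We say that a \textit{$(1,p)$-Poincar\'e inequality} holds on $(X,\mu)$, with constants $C,\lambda\ge1$, if
\begin{equation}\label{e:PI}
\fint_B|u-u_B|\,d\mu\le C\diam(B)\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for every ball $B$ of $X$, every integrable $u$ and every upper gradient $g$ of $u$.
\end{defn}

For subsets of Euclidean space, this condition is closely tied to the quantitative rectifiability of David and Semmes \cite{DS}. Let $1\le d\le n$ be integers. A set $E$ is \textit{Ahlfors $d$-regular} if, for some $C_0\ge1$,
\[
C_0^{-1}r^d\le\calH^d(E\cap B(x,r))\le C_0r^d\qquad\text{for } x\in E,\ 0<r<2\diam(E).
\]

\begin{defn}
Such a set $E\subseteq\R^n$ is \textit{uniformly $d$-rectifiable}, with constants $C_0,\theta_0,L_0$, if for all $x\in E$ and $0<r<\diam(E)$ some $L_0$-Lipschitz image of a $d$-dimensional ball of radius $r$ meets $E\cap B(x,r)$ in a set of $\calH^d$-measure at least $\theta_0r^d$.
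\end{defn}

Azzam \cite{Az} showed, for $2\le d<n$, that a closed Ahlfors $d$-regular subset of $\R^n$ with a $(1,d)$-Poincar\'e inequality is uniformly rectifiable. Uniformly rectifiable sets can be totally disconnected, so a converse must allow the set to be enlarged. Hyde, Villa and Violo proved such a converse, and the purpose of this article is to give a simpler proof of it.

\begin{thm}[\cite{HVV}]\label{t:main}
Let $E\subseteq B(0,1)\subseteq\R^n$ be uniformly $d$-rectifiable. Then $E$ is contained in a compact Ahlfors $d$-regular set $Z\subseteq\R^{n+1}$ such that a $(1,1)$-Poincar\'e inequality holds on $(Z,\calH^d|_Z)$. All the constants for $Z$ are controlled by $n$, $d$ and the uniform rectifiability constants of $E$.
\end{thm}

\subsection{Remarks on the literature}
The only earlier proof we know is that of \cite{HVV}. It starts from a corona decomposition, arranges the stopping-time regions in layers, approximates each layer by dyadic skeleta, and joins consecutive layers by bi-Lipschitz bridges. The Poincar\'e inequality is then obtained from an inequality for polyhedral complexes by repeated gluing, chaining and a passage to the limit. We need no Christ--David cubes, flatness estimates, layers, bridges, gluing theorems or limits of spaces. The only fact we use about uniform rectifiability is that the Lipschitz images in its definition may be replaced by bi-Lipschitz images of subsets of $\R^d$ \cite{Da,Jo}.

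We do keep several ideas from \cite{HVV}: lifting into the extra dimension by a distance function, building $Z$ out of skeleta of overlapping dyadic meshes, and transferring a Poincar\'e inequality to those skeleta by a Whitney partition of unity. Lemmas \ref{l:overlap} and \ref{l:cells} below are variants of arguments in \cite[Section 5]{HVV}. The use of one extra dimension to place a uniformly rectifiable set inside a well-parametrised surface goes back to \cite{DS}. Related enlargements are the quasiconvex curves of Azzam and Schul \cite{AS} and the thickening of Eriksson-Bique \cite{EB}, who attaches an abstract metric graph to a set in order to get a $(1,p)$-Poincar\'e inequality for some $p$. The telescoping argument at the very end is standard. The main new ingredient is the selection of pieces in Section \ref{s:sheets}.

\subsection*{Outline of the proof}
A bi-Lipschitz piece $f(K)\subseteq E$, with $K\subseteq\R^d$, spans a \textit{sheet} $q\mapsto(f(q),\dist(q,K))$ in the upper half-space. In Section \ref{s:sheets} we choose pieces the way one chooses a net: greedily, from large scales to small, keeping each new piece at least its own size away from the earlier ones. The pieces are disjoint, which gives a packing condition. Moreover, two pieces can only interact at one scale, the size of the smaller piece.

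At that scale we want both sheets to rise well above $\R^n$, so that they can be joined there. This could fail if the larger piece had no gaps; think of two close parallel squares. We therefore punch small holes in each piece, next to the rest of $E$, before selecting it. This costs at most half of its measure.

The set $Z$ consists of $E$ and the $d$-skeleta of all the Whitney-type boxes that meet a sheet (Section \ref{s:Z}). Averages over nearby faces of the skeleta are compared directly (Section \ref{s:skeleta}). At larger scales we pull the function back along a sheet and use the Poincar\'e inequality of $\R^d$ (Section \ref{s:single}). Two interacting sheets pass through a common box, so their averages are compatible, and a telescoping sum finishes the proof (Section \ref{s:global}).

\subsection*{Statement on AI} This article was written by an AI system.

\section{Preliminaries}

\subsection{Notation}
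Fix $E$ as in Theorem \ref{t:main}. After taking the closure and rescaling, we may assume that $E$ is compact and $\diam(E)=1$. The letter $C$ and the symbols $\lesssim$, $\sim$ refer to constants that depend only on $n,d,C_0,\theta_0,L_0$. When such symbols appear in a hypothesis, the constants in the conclusion also depend on those in the hypothesis.

We identify $\R^n$ with $\R^n\times\{0\}$ and call $h(z)\coloneqq z_{n+1}$ the \textit{height} of $z\in\R^{n+1}$. Open balls are written $B(z,r)$ in $\R^{n+1}$ and $B^d(q,r)$ in $\R^d$, and closed balls carry a bar. We normalise $\calH^d$ to agree with Lebesgue measure $|\cdot|$ on $\R^d$. The mean of $u$ over $A$ with respect to $\calH^d$ is $u_A$. A \textit{dyadic} number is an integer power of $2$. Finally,
\[
\Lip u(z)\coloneqq\limsup_{z'\to z}\frac{|u(z')-u(z)|}{|z'-z|},
\]
where $z'$ ranges over the domain of $u$.

\subsection{Three standard results}
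The first is due to David \cite{Da} and Jones \cite{Jo}. See \cite[Corollary 1.2]{Sc} for this formulation; compactness is obtained by taking closures.

\begin{lem}\label{l:BPBI}
There are $\theta\gtrsim1$ and $1\le L\lesssim1$ such that, for all $x\in E$ and $0<r\le1$, there exist a compact set $K_0\subseteq\bar B^d(0,r)$ with $|K_0|\ge\theta r^d$ and an $L$-bi-Lipschitz embedding $f\colon K_0\to E\cap\bar B(x,r)$.
\end{lem}

The second is due to Keith \cite[Theorem 2]{Ke}; see also \cite[Theorem 8.4.2]{HKST}. It lets us work with Lipschitz functions only, as is also done in \cite{HVV}.

\begin{lem}\label{l:Keith}
Let $X$ be complete and $\mu$ doubling. If \eqref{e:PI} holds for all Lipschitz functions $u$ with $g=\Lip u$, then a $(1,p)$-Poincar\'e inequality holds on $(X,\mu)$, with quantitative control of the constants.
\end{lem}

The third is the Euclidean Poincar\'e inequality, in the form obtained by averaging \cite[Lemma 7.16]{GT}. If $\Omega\subseteq\R^d$ is convex, $\diam(\Omega)\lesssim r$, and $A,A'\subseteq\Omega$ have measure $\gtrsim r^d$, then every Lipschitz $v\colon\Omega\to\R$ satisfies
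\begin{equation}\label{e:Euclid}
|v_A-v_{A'}|\lesssim r^{1-d}\int_\Omega|\nabla v|.
\end{equation}

\section{The sheets}\label{s:sheets}

\begin{defn}
A \textit{sheet of size $r$} is a map of the form
\[
\phi\colon D\coloneqq\bar B^d(0,2r)\to\R^{n+1},\qquad\phi(q)=(f(q),\dist(q,K)),
\]
where $K\subseteq\bar B^d(0,r)$ is compact, $|K|\ge\theta r^d/2$, the map $f\colon\R^d\to\R^n$ is $L$-Lipschitz, and $f|_K$ is an $L$-bi-Lipschitz embedding into $E$. Its \textit{foot} is $F\coloneqq\phi(K)\subseteq E$.
\end{defn}

A sheet is $2L$-Lipschitz, its foot satisfies $\calH^d(F)\gtrsim r^d$, and
\begin{equation}\label{e:height}
\dist(w,F)\le2Lh(w)\quad\text{and}\quad h(w)\le3r\qquad\text{for }w\in\phi(D).
\end{equation}
It need not be injective, but
\begin{equation}\label{e:preimage}
\diam\phi^{-1}(B(x,R))\lesssim R\qquad\text{for }x\in\R^n,\ R>0.
\end{equation}
Indeed, two points of this preimage lie within $R$ of points $p,p'\in K$, and $|p-p'|\le L|\phi(p)-\phi(p')|\le L(2+4L)R$.

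The aim of this section is the following selection of sheets.

\begin{prop}\label{p:sheets}
There are a constant $2\le\Lambda\lesssim1$ and countably many sheets $\phi_j\colon D_j\to\R^{n+1}$, with dyadic sizes $r_j\le1$, images $\Sigma_j$ and pairwise disjoint feet $F_j=\phi_j(K_j)$, which have the following properties.
\begin{enumerate}
\item\label{i:cover} For each $x\in E$ and dyadic $r\le1$ there is $j$ with $r_j\ge r$ and $\dist(x,F_j)\le2r$.
\item\label{i:pack} For each $x\in\R^n$ and $R>0$,
\[
\sum_{j\colon F_j\cap B(x,R)\ne\emptyset}\min\{r_j,R\}^d\lesssim R^d.
\]
\item\label{i:link} If $i\ne j$, $r\le r_j\le r_i$, $y\in F_j$ and $\dist(y,F_i)\le6r$, then both $\Sigma_i$ and $\Sigma_j$ meet the set
\[
W(y,r)\coloneqq\{w\in\R^{n+1}\colon|w-y|\le\Lambda r,\ h(w)\ge r/\Lambda\}.
\]
\end{enumerate}
\end{prop}

We first construct one sheet, which rises wherever $E$ moves away from its foot.

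\begin{lem}\label{l:holes}
For each $x\in E$ and $0<r\le1$ there is a sheet $\phi$ of size $r$, with foot $F\subseteq\bar B(x,r)$, that has the following property. If $y\in E$ and $t\coloneqq\dist(y,F)\in(0,6r]$, then some $w\in\phi(D)$ satisfies $|w-y|\lesssim t$ and $h(w)\gtrsim t$.
\end{lem}

\begin{proof}
Take $K_0$ and $f$ from Lemma \ref{l:BPBI}, and extend $f$ to an $L$-Lipschitz map $\R^d\to\R^n$ by Kirszbraun's theorem. Put $\delta(y)\coloneqq\dist(y,f(K_0))$ and $Y\coloneqq\{y\in E\cap\bar B(x,7r)\colon\delta(y)>0\}$. The $5r$-covering lemma gives points $y_m\in Y$ such that, with $\delta_m\coloneqq\delta(y_m)$, the balls $B(y_m,\delta_m/10)$ are disjoint and the balls $B(y_m,\delta_m/2)$ cover $Y$. The disjoint balls lie in $B(x,8r)$, so $\sum_m\delta_m^d\lesssim r^d$ by the regularity of $E$. Choose $p_m\in K_0$ with $|f(p_m)-y_m|=\delta_m$, and set
\[
K\coloneqq K_0\setminus\bigcup_mB^d(p_m,\ve\delta_m).
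\]
We fix $\ve\gtrsim1$ so small that $|K|\ge\theta r^d/2$, and let $\phi$ be the sheet given by $f$ and $K$.

Let $y$ and $t$ be as in the statement, and note that $\delta(y)\le t$. We claim that
\begin{equation}\label{e:hole}
|f(q)-y|\le3t\quad\text{and}\quad\dist(q,K)\gtrsim t\qquad\text{for some }q\in K_0.
\end{equation}
If $\delta(y)\le t/2$, take $q\in K_0$ with $|f(q)-y|=\delta(y)$. Then $\dist(f(q),F)\ge t/2$, so $\dist(q,K)\ge t/(2L)$. If $\delta(y)>t/2$, then $y\in Y$, so $|y-y_m|<\delta_m/2$ for some $m$. Hence $\delta_m/2\le\delta(y)\le3\delta_m/2$, which gives $t/3\le\delta_m\le2t$. In this case $q=p_m$ satisfies $|f(q)-y|\le3\delta_m/2\le3t$ and $\dist(q,K)\ge\ve t/3$. This proves \eqref{e:hole}.

As $f$ is bi-Lipschitz on $K_0$, we also have $\dist(q,K)\le L\dist(f(q),F)\le4Lt$. So $w=\phi(q)$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sheets}]
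For $r=1,\frac12,\frac14,\dots$ in turn, do the following. As long as some $x\in E$ is at distance more than $2r$ from all the feet chosen so far, add the sheet that Lemma \ref{l:holes} provides for $x$ and $r$. The new foot is at distance at least $r$ from the earlier ones. Thus each stage ends after finitely many steps, at which point \eqref{i:cover} holds for $r$, and
\begin{equation}\label{e:separated}
\dist(F_i,F_j)\ge\min\{r_i,r_j\}\qquad\text{for }i\ne j.
\end{equation}

In \eqref{i:pack}, the feet with $r_j\ge R$ are $R$-separated, so there are boundedly many of them. The others are disjoint subsets of $E\cap B(x,3R)$ with $\calH^d(F_j)\gtrsim r_j^d$, so they contribute $\lesssim R^d$ as well.

In \eqref{i:link}, put $t\coloneqq\dist(y,F_i)$. By \eqref{e:separated},
\[
r\le r_j\le t\le6r\le6r_i.
\]
Lemma \ref{l:holes} now gives a point of $\Sigma_i$ of height $\gtrsim r$ within $Cr$ of $y$. For $\Sigma_j$, take any $q\in\partial D_j$. Then $h(\phi_j(q))\ge r_j\ge r$ and $|\phi_j(q)-y|\le6Lr_j\le36Lr$. It remains to choose $\Lambda$ large enough.
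\end{proof}

\section{The enveloping set}\label{s:Z}

\subsection{Boxes and their skeleta}

\begin{constants}
With $\Lambda$ as in Proposition \ref{p:sheets}, let $N$ be the least integer such that $N\ge2\Lambda^2+2$ and $N\equiv3\pmod4$.
\end{constants}

A \textit{box} of \textit{mesh} $s_Q=s$ is a set
\[
Q=\big(sc+[-Ns,Ns]^n\big)\times[s,Ns],\qquad s\text{ dyadic},\ c\in4\Z^n.
\]
On $Q$ we have $h\sim s_Q\sim\diam(Q)$. We will often use that only boundedly many boxes of mesh $\sim t$ come within $Ct$ of a given point. In particular, the boxes have bounded overlap. Also, for $y\in\R^n$ and $r>0$,
\begin{equation}\label{e:W}
W(y,r)\text{ is contained in a box of mesh }\sim r.
\end{equation}
To see this, take $r/(2\Lambda)<s\le r/\Lambda$ and $c$ with $|y-sc|_\infty\le2s$.

Let $\calG_s$ be the set of points of $\R^{n+1}$ with at most $d$ coordinates outside $s\Z$. The \textit{skeleton} of $Q$ is $G_Q\coloneqq Q\cap\calG_{s_Q}$. For dyadic $r$, an \textit{$r$-cell} is a closed $d$-dimensional face of a cube of the lattice $r\Z^{n+1}$. Thus $G_Q$ is the union of the boundedly many $s_Q$-cells in $Q$. It is connected, because it contains all the lattice edges in $Q$.

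The condition $N\equiv3\pmod4$ prevents two skeleta from touching in a lower-dimensional set.

\begin{lem}\label{l:overlap}
Let $Q$ and $Q'$ be intersecting boxes, possibly equal, and let $r\le\min\{s_Q,s_{Q'}\}$ be dyadic. Then $G_Q\cap G_{Q'}$ is a non-empty union of $r$-cells.
\end{lem}

\begin{proof}
Assume that $s\coloneqq s_Q\ge s_{Q'}$. The sides of any box have lower endpoints of the form $2^k(4m+1)$ and upper endpoints of the form $2^k(4m+3)$, with $k,m\in\Z$. No number has both forms. Hence $P\coloneqq Q\cap Q'$ is a product of non-degenerate intervals with endpoints in $r\Z$, and $G_Q\cap G_{Q'}=P\cap\calG_s$.

Given $z\in P\cap\calG_s$, freeze $n+1-d$ of its coordinates that lie in $s\Z$, and let the others vary within $P$. The result is a union of $r$-cells which contains $z$ and lies in $P\cap\calG_s$.

Finally, each side of $P$ meets $s\Z$, so $P\cap\calG_s\ne\emptyset$. Indeed, either it shares an endpoint with the corresponding side of $Q$, as the vertical side does, or it is a whole horizontal side of $Q'$. In the latter case its length is $2Ns_{Q'}$, which is at least $s$ because the boxes meet.
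\end{proof}

\subsection{Definition and Ahlfors regularity of \texorpdfstring{$Z$}{Z}}
Let $\calQ_j$ be the family of boxes that meet $\Sigma_j$, let $\calQ\coloneqq\bigcup_j\calQ_j$, and define
\[
Z\coloneqq E\cup\bigcup_{Q\in\calQ}G_Q,\qquad\mu\coloneqq\calH^d|_Z.
\]
It follows from \eqref{e:height} that
\begin{equation}\label{e:near}
\dist(z,E)\lesssim h(z)\lesssim1\qquad\text{for }z\in Z.
\end{equation}

\begin{notation}
For $Q\in\calQ_j$, fix $q_{j,Q}\in\phi_j^{-1}(Q)$ and put $A_{j,Q}\coloneqq D_j\cap B^d(q_{j,Q},s_Q/2)$. Since $s_Q\le3r_j$ and $h\circ\phi_j$ is $1$-Lipschitz,
\begin{equation}\label{e:A}
|A_{j,Q}|\gtrsim s_Q^d,\qquad\text{and}\qquad\dist(w,Q)\lesssim s_Q\sim h(w)\quad\text{for }w\in\phi_j(A_{j,Q}).
\end{equation}
\end{notation}

\begin{prop}\label{p:ADR}
The set $Z$ is compact and Ahlfors $d$-regular, with constant $\lesssim1$.
\end{prop}

\begin{proof}
By \eqref{e:near}, $Z$ has diameter $\sim1$, its limit points of height zero lie in $E$, and only finitely many boxes of $\calQ$ reach any given positive height. So $Z$ is compact.

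Let $z\in Z$ and $0<R<2\diam(Z)$. If $R\ge2\dist(z,E)$, then $B(z,R)$ contains a ball of radius $R/2$ centred on $E$. Otherwise, by \eqref{e:near}, $z$ lies in a cell of side $\gtrsim R$ contained in $Z$. In both cases $\mu(B(z,R))\gtrsim R^d$.

For the upper bound, suppose first that $h(z)>2R$. Then $B(z,R)$ misses $E$ and meets boundedly many boxes. So $Z\cap B(z,R)$ lies in boundedly many $d$-planes, and has measure $\lesssim R^d$. If $h(z)\le2R$, then $B(z,R)$ lies in a ball of radius $3R$ centred on $\R^n$. Since $E$ is regular and $\calH^d(G_Q)\lesssim s_Q^d$, it now suffices to prove
\begin{equation}\label{e:box-packing}
\sum_{Q\in\calQ\colon Q\cap B(x,R)\ne\emptyset}s_Q^d\lesssim R^d\qquad\text{for }x\in\R^n,\ R>0.
\end{equation}
Fix $j$, and consider the boxes $Q\in\calQ_j$ that meet $B(x,R)$. They have $s_Q\le R$. By \eqref{e:A}, their sets $A_{j,Q}$ have bounded overlap and lie in $\phi_j^{-1}(B(x,CR))$. By \eqref{e:preimage}, these boxes therefore contribute $\lesssim\min\{r_j,R\}^d$ to the sum. If there is any such box, then $F_j$ meets $B(x,CR)$ by \eqref{e:height}. Summing over $j$ with Proposition \ref{p:sheets}\,\eqref{i:pack} gives \eqref{e:box-packing}.
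\end{proof}

\section{Local Poincar\'e inequalities for the skeleta}\label{s:skeleta}

From now on, fix an $M$-Lipschitz function $u\colon Z\to\R$ and put $g\coloneqq\Lip u$. For $Q\in\calQ$ we abbreviate $u_Q\coloneqq u_{G_Q}$.

\begin{lem}\label{l:cells}
Let $Q,Q'\in\calQ$.
\begin{enumerate}
\item\label{i:cell-cell} If $r\le\min\{s_Q,s_{Q'}\}$ and the $r$-cells $\sigma\subseteq G_Q$ and $\tau\subseteq G_{Q'}$ share a point $z$, then
\[
|u_\sigma-u_\tau|\lesssim r^{1-d}\int_{(G_Q\cup G_{Q'})\cap B(z,Cr)}g\,d\mu.
\]
\item\label{i:cell-box} If $\sigma\subseteq G_Q$ is an $r$-cell with $s_Q\lesssim r\le s_Q$, then $|u_\sigma-u_Q|\lesssim s_Q^{1-d}\int_{G_Q}g\,d\mu$.
\item\label{i:box-box} If $Q\cap Q'\ne\emptyset$, then $|u_Q-u_{Q'}|\lesssim s_Q^{1-d}\int_{G_Q\cup G_{Q'}}g\,d\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{i:cell-cell}, Lemma \ref{l:overlap} gives an $r$-cell in $G_Q\cap G_{Q'}$ containing $z$. Comparing both $\sigma$ and $\tau$ with it, we reduce to the case $Q=Q'$. Two cells with a common $(d-1)$-face unfold to a rectangle in $\R^d$, so \eqref{e:Euclid} bounds the difference of their means by $Cr^{1-d}$ times the integral of $g$ over their union. It is therefore enough to get from $\sigma$ to $\tau$ by at most $d$ such steps within $G_Q$.

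The cells $\sigma$ and $\tau$ have a common vertex $w$. Any $r$-cell at $w$ is spanned by $d$ edges issuing from $w$ along distinct coordinate axes. It lies in $G_Q$ exactly when these edges lie in $Q$ and its axes include every $k$ with $w_k\notin s_Q\Z$. Let $e$ be an edge at $w$ that belongs to $\tau$ but not to $\sigma$. If $\sigma$ has the opposite edge, replace that edge by $e$. If not, $\sigma$ does not use the axis of $e$, so it has an edge along an axis not used by $\tau$; replace that edge by $e$. The new cell lies in $G_Q$, shares a $(d-1)$-face with $\sigma$, and has one more edge at $w$ in common with $\tau$. Repeating this proves \eqref{i:cell-cell}.

In \eqref{i:cell-box}, $G_Q$ is a connected union of boundedly many $r$-cells, and $u_Q$ is the average of the means over these cells. So \eqref{i:cell-box} follows from \eqref{i:cell-cell}. For \eqref{i:box-box}, note that $s_Q\sim s_{Q'}$, and apply \eqref{i:cell-box} twice to a cell of side $\min\{s_Q,s_{Q'}\}$ in $G_Q\cap G_{Q'}$.
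\end{proof}

\section{Local Poincar\'e inequalities for a single sheet}\label{s:single}

\begin{notation}
For real numbers $a$ and $b$, we write \textit{$a\approx b$ at $(z,r)$} if
\[
|a-b|\le Cr^{1-d}\int_{B(z,Cr)}g\,d\mu.
\]
At the cost of increasing $C$, we may chain boundedly many such relations, and we may replace $(z,r)$ by $(z',r')$ when $|z-z'|\lesssim r\sim r'$.

A pair $(y,r)$ is \textit{admissible} if $r$ is dyadic and, for some $j$, we have $y\in F_j$ and $r\le r_j$. The index $j$ is unique, as the feet are disjoint.
\end{notation}

In this section we define a substitute for the mean of $u$ near $y$ at scale $r$.

\begin{prop}\label{p:means}
One can assign a number $m(y,r)$ to each admissible pair so that the following hold.
\begin{enumerate}
\item\label{i:limit} $|m(y,r)-u(y)|\lesssim Mr$.
\item\label{i:same} If $(y,r)$ and $(y',r')$ are admissible, $y$ and $y'$ lie in the same foot, and $|y-y'|\lesssim r\sim r'$, then $m(y,r)\approx m(y',r')$ at $(y,r)$.
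\item\label{i:box} For each $j$ and $Q\in\calQ_j$ there is an admissible pair $(y,r)$, with $y\in F_j$ and $\dist(y,Q)\lesssim r\sim s_Q$, such that $u_Q\approx m(y,r)$ at $(y,r)$.
\end{enumerate}
\end{prop}

We begin by pulling $u$ back to $D_j$. For every box $Q$, put $\eta_Q\coloneqq\dist(\cdot,\R^{n+1}\setminus Q)$. If $w=(y,t)$ with $t>0$, then $B(w,t/2)\subseteq W(y,t)$, so $\sum_Q\eta_Q(w)\ge t/2$ by \eqref{e:W}. Hence the functions $\psi_Q\coloneqq\eta_Q/\sum_{Q'}\eta_{Q'}$ form a locally finite, locally Lipschitz partition of unity on $\{h>0\}$, with $\psi_Q=0$ off $Q$ and $\Lip\psi_Q\lesssim1/h$. Define $v_j\colon D_j\to\R$ by
\[
v_j(q)\coloneqq
\begin{cases}
u(\phi_j(q))&\text{if }q\in K_j,\\
\sum_{Q\in\calQ_j}\psi_Q(\phi_j(q))\,u_Q&\text{if }q\notin K_j.
\end{cases}
\]
The weights in the second line sum to $1$, since every box containing $\phi_j(q)$ belongs to $\calQ_j$.

If $\phi_j(q)\in Q$, then near $q$ we have $v_j-u_Q=\sum_{Q'\ni\phi_j(q)}(u_{Q'}-u_Q)\,\psi_{Q'}\circ\phi_j$. So Lemma \ref{l:cells}\,\eqref{i:box-box} gives
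\begin{equation}\label{e:pointwise}
\frac{|v_j(q)-u_Q|}{s_Q}+\Lip v_j(q)\lesssim\sum_{Q'\ni\phi_j(q)}s_{Q'}^{-d}\int_{G_{Q'}}g\,d\mu.
\end{equation}

\begin{lem}\label{l:pullback}
The function $v_j$ is $CM$-Lipschitz, and for $x\in\R^n$ and $R>0$,
\[
\int_{\phi_j^{-1}(B(x,R))}|\nabla v_j|\lesssim\int_{B(x,CR)}g\,d\mu.
\]
\end{lem}

\begin{proof}
Let $p\in K_j$ and $q\in D_j$. Then $v_j(q)$ is an average of values of $u$ at points within $Ch(\phi_j(q))\le C|q-p|$ of $\phi_j(q)$, so $|v_j(q)-v_j(p)|\lesssim M|q-p|$. This gives the Lipschitz bound between the endpoints of any segment that meets $K_j$. On a segment that misses $K_j$, we integrate the bound $\Lip v_j\lesssim M$, which follows from \eqref{e:pointwise}.

Almost every $p\in K_j$ is a density point of $K_j$ at which $v_j$ is differentiable. There $|\nabla v_j(p)|=\Lip(v_j|_{K_j})(p)\le Lg(\phi_j(p))$. As $\phi_j$ is bi-Lipschitz on $K_j$, the part of the integral over $K_j$ is $\lesssim\int_{F_j\cap B(x,R)}g\,d\mu$. By \eqref{e:pointwise}, the rest is at most a constant times
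\[
\sum_{Q\in\calQ_j\colon Q\cap B(x,R)\ne\emptyset}\frac{|\phi_j^{-1}(Q)|}{s_Q^d}\int_{G_Q}g\,d\mu.
\]
Here $|\phi_j^{-1}(Q)|\lesssim s_Q^d$ by \eqref{e:preimage}, and the boxes in the sum lie in $B(x,CR)$ and have bounded overlap. The estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:means}]
For an admissible pair $(y,r)$, write $y=\phi_j(p)$ with $p\in K_j$. Then $B^d(p,r)\subseteq D_j$, and we set
\[
m(y,r)\coloneqq(v_j)_{B^d(p,r)}.
\]
Property \eqref{i:limit} holds because $v_j$ is $CM$-Lipschitz. Applying \eqref{e:Euclid} on the convex set $D_j\cap B^d(p,Cr)$, followed by Lemma \ref{l:pullback}, we get
\begin{equation}\label{e:compare}
(v_j)_A\approx m(y,r)\text{ at }(y,r)\qquad\text{if }A\subseteq D_j\cap B^d(p,Cr)\text{ and }|A|\gtrsim r^d.
\end{equation}
Since $\phi_j$ is bi-Lipschitz on $K_j$, this implies \eqref{i:same}.

For \eqref{i:box}, let $p\in K_j$ be a point nearest to $q_{j,Q}$, and put $y\coloneqq\phi_j(p)$ and $r\coloneqq\min\{s_Q,r_j\}$. Then $r\ge s_Q/3$ and $|p-q_{j,Q}|\le Ns_Q$, so $\dist(y,Q)\lesssim r\sim s_Q$. By \eqref{e:A}, the right-hand side of \eqref{e:pointwise} is $\lesssim r^{-d}\int_{B(y,Cr)}g\,d\mu$ at every point of the convex set $A_{j,Q}$. Using this for the first two steps and \eqref{e:compare} for the third, we obtain
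\[
u_Q\approx v_j(q_{j,Q})\approx(v_j)_{A_{j,Q}}\approx m(y,r)\qquad\text{at }(y,r).\qedhere
\]
\end{proof}

\section{The global Poincar\'e inequality across all sheets}\label{s:global}

The local estimates combine into the following statement.

\begin{prop}\label{p:global}
There are numbers $a(z,r)$, for $z\in Z$ and dyadic $r\le1$, such that
\begin{enumerate}
\item\label{i:a-limit} $a(z,r)\to u(z)$ as $r\to0$;
\item\label{i:a-scale} $a(z,r)\approx a(z,r/2)$ at $(z,r)$;
\item\label{i:a-space} $a(z,r)\approx a(z',r)$ at $(z,r)$ whenever $|z-z'|<r$ or $r=1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Proposition \ref{p:global}]
Let $B=Z\cap B(z_0,\rho)$ with $z_0\in Z$, and let $r$ be the least dyadic number with $r\ge\min\{\rho,1\}$. For $z\in B$, telescoping gives
\[
|u(z)-a(z_0,r)|\lesssim\sum_{t\le r\text{ dyadic}}t^{1-d}\int_{B(z,Ct)}g\,d\mu.
\]
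We integrate over $z\in B$. By Fubini's theorem and Proposition \ref{p:ADR},
\[
\int_B|u-u_B|\,d\mu\le2\int_B|u-a(z_0,r)|\,d\mu\lesssim\sum_{t\le r\text{ dyadic}}t\int_{CB}g\,d\mu=2r\int_{CB}g\,d\mu.
\]
Ahlfors regularity also gives $r\lesssim\diam(B)$ and $\mu(CB)\lesssim\mu(B)$. So \eqref{e:PI} holds with $p=1$ for $u$ and $g=\Lip u$. As $Z$ is compact, Lemma \ref{l:Keith} completes the proof.
\end{proof}

To prove Proposition \ref{p:global}, we first show that different sheets give compatible means.

\begin{lem}\label{l:across}
If $(y,r)$ and $(y',r')$ are admissible and $|y-y'|\lesssim r\sim r'$, then $m(y,r)\approx m(y',r')$ at $(y,r)$.
\end{lem}

\begin{proof}
All the relations below are at $(y,r)$.

\smallskip
\noindent\textbf{Case 1.} Suppose that $r=r'$ and $|y-y'|\le6r$. By Proposition \ref{p:means}\,\eqref{i:same} and symmetry, we may assume that $y\in F_j$ and $y'\in F_i$, with $i\ne j$ and $r_j\le r_i$. Let $Q\supseteq W(y,r)$ be the box given by \eqref{e:W}. By Proposition \ref{p:sheets}\,\eqref{i:link}, it belongs to both $\calQ_i$ and $\calQ_j$. Parts \eqref{i:same} and \eqref{i:box} of Proposition \ref{p:means}, applied to each of the two sheets, give $m(y,r)\approx u_Q\approx m(y',r)$.

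\smallskip
\noindent\textbf{Case 2.} In general, let $R$ be the least dyadic number with $R\ge\max\{r,r',|y-y'|\}$. Then $R\sim r$, and $R\le1$ because $\diam(E)=1$. For dyadic $t\in[r,R]$, use Proposition \ref{p:sheets}\,\eqref{i:cover} to choose an admissible pair $(y_t,t)$ with $|y_t-y|\le2t$, taking $y_r=y$. For $t<R$ we have $|y_t-y_{2t}|\le6t$, so Case 1 and Proposition \ref{p:means}\,\eqref{i:same} give
\[
m(y_t,t)\approx m(y_{2t},t)\approx m(y_{2t},2t).
\]
After boundedly many steps we get $m(y,r)\approx m(y_R,R)$. In the same way, $m(y',r')\approx m(y'_R,R)$ with $|y'_R-y'|\le2R$. Since $|y_R-y'_R|\le5R$, one more use of Case 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:global}]
We define $a(z,r)$ according to the height of $z$.
\begin{itemize}
\item If $h(z)\ge Nr$, then $z\in G_Q$ for some $Q\in\calQ$ with $s_Q\ge r$. Choose an $r$-cell $\sigma$ with $z\in\sigma\subseteq G_Q$, and set $a(z,r)\coloneqq u_\sigma$.
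\item If $h(z)<Nr$, then \eqref{e:near} and Proposition \ref{p:sheets}\,\eqref{i:cover} give an admissible pair $(y,r)$ with $|y-z|\lesssim r$. Set $a(z,r)\coloneqq m(y,r)$.
\end{itemize}
In both cases $|a(z,r)-u(z)|\lesssim Mr$, using Proposition \ref{p:means}\,\eqref{i:limit} in the second. This proves \eqref{i:a-limit}. We prove \eqref{i:a-scale} and \eqref{i:a-space} together.

\smallskip
\noindent\textbf{Case 1.} Suppose that $r<1$ and $h(z)\ge(N+1)r$. Then all the numbers involved are means over cells. Two $r$-cells at distance less than $r$ intersect, so \eqref{i:a-space} follows from Lemma \ref{l:cells}\,\eqref{i:cell-cell}. For \eqref{i:a-scale}, write $a(z,r)=u_\sigma$ and take an $(r/2)$-cell $\tau$ with $z\in\tau\subseteq\sigma$. At $(z,r)$ we have $u_\sigma\approx u_\tau$ by \eqref{e:Euclid}, and $u_\tau\approx a(z,r/2)$ by Lemma \ref{l:cells}\,\eqref{i:cell-cell}.

\smallskip
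\noindent\textbf{Case 2.} Suppose that $r=1$ or $h(z)<(N+1)r$. Each number involved is then of the form $a(\zeta,t)$ with $t\sim r$ and $h(\zeta)+|\zeta-z|\lesssim r$; for $r=1$ this uses \eqref{e:near}. By Lemma \ref{l:across}, it suffices to find an admissible pair $(y,t')$ such that
\[
|y-\zeta|\lesssim r\sim t'\qquad\text{and}\qquad a(\zeta,t)\approx m(y,t')\text{ at }(z,r).
\]
If $h(\zeta)<Nt$, the definition of $a(\zeta,t)$ provides one. Otherwise $a(\zeta,t)=u_\sigma$ for a $t$-cell $\sigma\subseteq G_Q$ containing $\zeta$, where $t\le s_Q\le h(\zeta)\lesssim t$. Then $u_\sigma\approx u_Q$ at $(z,r)$ by Lemma \ref{l:cells}\,\eqref{i:cell-box}, and Proposition \ref{p:means}\,\eqref{i:box} supplies the pair.
\end{proof}

\end{document}
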